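\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Capacities of noiseless channels for massive particles:
Bosons vs.\ fermions at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the capacities of noiseless quantum channels carrying
noninteracting bosons and fermions, at equal temperature and particle
number. Fermions are known to have the higher capacity in a class of power
law traps at high temperatures, and this was conjectured to persist at all
temperatures. We prove the conjecture for the semiclassical density of
states. The proof covers every confining potential in two or more
dimensions, except for flat two-dimensional boxes, where the capacities
coincide. For power laws, the known sufficient condition turns out to be
necessary. We then keep the exact discrete levels. For a class of traps that
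includes the harmonic ones, fermions win for all particle numbers above a
temperature that depends on the trap alone. In a harmonic trap with a fixed
and sufficiently large number of particles, they win at every temperature.
If only the average number is fixed, bosons can win, but in an isotropic
trap only below a temperature of order $1/\ln N$, whose coefficient we
determine. Spectra with monotone level spacings are settled for all fixed
particle numbers and all temperatures.
\end{abstract}

\maketitle

\section{Introduction}

The amount of information that a channel can transmit depends on the
physical system that carries it. For a noiseless quantum channel, the Holevo
bound \cite{Holevo} reduces the capacity to the largest entropy compatible
with the constraints on the input. For photons one constrains the energy
\cite{photons}. For massive particles, such as atoms in a waveguide, one also
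constrains the particle number, and one may then ask which statistics gives
the better channel.

This question was raised by Sen(De), Sen, Gromek, Bru{\ss}, and Lewenstein
\cite{PRL,source}. They considered the potential $r^\gamma$ in $d$
dimensions, described by its semiclassical density of states. By a high
temperature expansion, they found that fermions have a higher capacity than
bosons, at the same temperature $T$ and average particle number $N$, when
\begin{equation}
\frac1\gamma+\frac12>\frac1d .
\label{condition}
\end{equation}
The expansion requires $T$ to be large on the scale of the degeneracy
temperature, which grows with $N$. Ref.~\cite{source} also treats the limit
of low temperatures for the three-dimensional box and harmonic trap. On the
basis of numerical simulations, it suggests that the ordering holds at all
temperatures. To our knowledge, this has remained unproven.

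The closest exact results are equalities. Ideal Bose and Fermi gases have the
same entropy if the density of states is constant \cite{May,Lee,Patton}. They
also have the same entropy in a one-dimensional harmonic trap with a fixed
number of particles \cite{Schmidt,Crescimanno}. We will use the changes of
variables behind these equalities, and show that they yield inequalities for
much more general spectra. Our first result is the following:

\noindent\emph{For any density of states that is nondecreasing and not
constant, the fermionic capacity is strictly higher than the bosonic one, at
every temperature and every particle number.}

Real traps have discrete levels, and at low temperatures this matters. Indeed
we will see that the conjecture, read literally for exact levels and a fixed
average particle number, is false. We therefore also prove three theorems for
discrete spectra. They cover, in addition, channels with an exactly fixed
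particle number, which were not analyzed in Refs.~\cite{PRL,source}.

The paper is organized as follows. Sec.~\ref{sec-cap} recalls the capacities
and collects some elementary bounds. In Sec.~\ref{sec-cont}, we prove the
result stated above, together with a converse. In Sec.~\ref{sec-discrete}, we
turn to exact levels, and obtain a threshold temperature that is independent
of $N$. Temperatures below this threshold are the subject of
Sec.~\ref{sec-low}. Sec.~\ref{sec-energy} compares the channels at a given
energy, and Sec.~\ref{sec-concl} concludes.

\section{Capacities of channels with constrained inputs}
\label{sec-cap}

We consider spinless noninteracting particles in a trap with levels
$0=\epsilon_0\le\epsilon_1\le\cdots$. We set $\hbar=k_B=1$ and $\beta=1/T$,
and measure information in nats. Let
\[
G(E)=\#\{i:\epsilon_i\le E\},\qquad Z(T)=\sum_i e^{-\beta\epsilon_i},
\]
with $Z(T)$ finite for all $T$. The labels $b$ and $f$ stand for bosons and
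fermions. In formulas with two signs, the upper one is for bosons. The symbols
$a$ and $A$ denote positive constants that depend only on the trap, and may
change from line to line.

\subsection{The two ensembles}

If the average energy and the average particle number are fixed, the classical
and quantum capacities both equal the entropy of the grand canonical state
\cite{source} (see Ref.~\cite{Wilde} for a general treatment of constrained
quantum capacities). Thus ${\cal C}^{b,f}=\sum_i h_{b,f}(n_i)$, where
$n_i=1/(e^{\beta(\epsilon_i-\mu)}\mp1)$, $\sum_in_i=N$, and
\[
h_b(n)=(1+n)\ln(1+n)-n\ln n,\qquad h_f(n)=-(1-n)\ln(1-n)-n\ln n .
\]
If the particle number is exactly $N$, the capacity is the entropy of the
canonical state, whose partition function we call $Z_N$. Following
Ref.~\cite{source}, we compare the two statistics at equal $N$ and $T$.

Let $U$ be the average energy and $F=U-T{\cal C}$ the free energy. We have
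$F_{\rm can}=-T\ln Z_N$ and
\begin{equation}
F_{\rm gc}=\sup_\mu\Big\{\mu N\pm T\sum_i
\ln\big(1\mp e^{-\beta(\epsilon_i-\mu)}\big)\Big\},
\label{legendre}
\end{equation}
with $\mu<0$ for bosons. At fixed $N$, both are concave in $T$, and
${\cal C}=-\partial F/\partial T$. Hence
\begin{equation}
{\cal C}(T_1)\le\frac{F(T_1)-F(T_2)}{T_2-T_1}\le{\cal C}(T_2)
\qquad(T_1<T_2).
\label{concave}
\end{equation}
The average occupation numbers obey
\begin{equation}
n_i(N)=z\,e^{-\beta\epsilon_i}\,[1\pm n_i(M)].
\label{recursion}
\end{equation}
Here $M=N$ and $z=e^{\beta\mu}$ in the grand canonical case, while $M=N-1$ and
$z=Z_{N-1}/Z_N$ in the canonical case (see e.g.\ \cite{Barghathi}).

\subsection{Two elementary bounds}

We will often use the entropy of an oscillator of frequency $uT$,
\begin{equation}
\sigma(u)=h_b\Big(\frac1{e^u-1}\Big)=\frac{u}{e^u-1}-\ln(1-e^{-u}).
\end{equation}
It is positive and strictly decreasing, with
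$\sigma'(u)=-ue^u/(e^u-1)^2$. We also set $\ell(N)=1+\ln(1+N)$, so that
$h_b(N)\le\ell(N)$. Recall that $h_b(n)$ is increasing, and is the largest
entropy of a distribution on $\{0,1,2,\ldots\}$ with mean $n$.

\medskip\noindent\textbf{Lemma 1.} \emph{In both ensembles,
${\cal C}^b\le\sum_{\epsilon_i>0}\sigma(\beta\epsilon_i)+G(0)\ell(N)$. In the
canonical ensemble, $G(0)$ can be replaced by $G(0)-1$.}

\noindent\textbf{Proof.} For bosons $z\le1$ in both ensembles, since a
particle can be added at zero energy. By Eq.~(\ref{recursion}), with induction
on $N$ in the canonical case, $n_i\le1/(e^{\beta\epsilon_i}-1)$ for
$\epsilon_i>0$. Also $n_i\le N$ for all $i$. Subadditivity of entropy gives
${\cal C}^b\le\sum_ih_b(n_i)$. In the canonical case the term $i=0$ can be
dropped, as the other occupations determine that one. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{For integer $N$ and either
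statistics, $0\le F_{\rm can}-F_{\rm gc}\le T\ell(N)$.}

\noindent\textbf{Proof.} Let $q(n)$ be the distribution of the total particle
number in the grand canonical state with mean $N$. Then
$\beta(F_{\rm can}-F_{\rm gc})=-\ln q(N)\ge0$. The total number is a sum of
independent geometric or Bernoulli variables. Convolution preserves
log-concavity, so $\ln q$ is concave. Jensen's inequality gives
$-\ln q(N)\le-\sum_nq(n)\ln q(n)\le h_b(N)$. $\square$

\section{The density of states decides which carrier is better}
\label{sec-cont}

In this section, as in the theorem of Ref.~\cite{source}, sums over levels are
replaced by integrals against a density of states $g$. We assume that
$g(\epsilon)=0$ for $\epsilon<0$, that $g(\epsilon)>0$ for $\epsilon>0$, and
that $\int ge^{-\beta\epsilon}d\epsilon<\infty$ for all $\beta>0$. The
chemical potentials are determined by
\begin{equation}
N=\int g\,n_f\,d\epsilon=N_c+\int g\,n_b\,d\epsilon .
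\label{number}
\end{equation}
Here $\mu_b\le0$, and the condensate number $N_c\ge0$ vanishes unless
$\mu_b=0$. The capacities are
${\cal C}^{b,f}=\int g\,h_{b,f}(n_{b,f})\,d\epsilon$.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $N>0$ and all $T>0$:}

\emph{(a) if $g$ is nondecreasing, then ${\cal C}^f\ge{\cal C}^b$;}

\emph{(b) if $g$ is nonincreasing on $(0,\infty)$, then
${\cal C}^f\le{\cal C}^b$.}

\noindent\emph{Both inequalities are strict unless $g$ is constant on
$(0,\infty)$.}

\noindent\textbf{Proof.} We label the energies of both gases by one variable
$u\in(0,\infty)$, through
\begin{equation}
\epsilon_b(u)=\mu_b-T\ln(1-e^{-u}),\qquad
\epsilon_f(u)=\mu_f-T\ln(e^{u}-1).
\end{equation}
This is equivalent to the substitution used for constant $g$ in
Ref.~\cite{Patton}. Both functions decrease, with ranges $(\mu_b,\infty)$ and
$(-\infty,\infty)$ respectively. At these energies $n_b=e^u-1$ and
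$n_f=1-e^{-u}$. Direct substitution shows that, for both statistics,
\begin{equation}
\frac{d\epsilon}{du}=-\frac Tn,\qquad \frac{h(n)}{n}=\sigma(u).
\label{labels}
\end{equation}
Write $g_{b,f}(u)=g(\epsilon_{b,f}(u))$. Then
\[
N=T\int_0^\infty g_f\,du=N_c+T\int_0^\infty g_b\,du,\qquad
{\cal C}^{b,f}=T\int_0^\infty\sigma\,g_{b,f}\,du .
\]
Therefore, for every $v>0$,
\begin{equation}
{\cal C}^f-{\cal C}^b=\sigma(v)N_c+
T\int_0^\infty[\sigma(u)-\sigma(v)]\,[g_f(u)-g_b(u)]\,du .
\label{identity}
\end{equation}
The key point is that the two energy curves cross only once:
\begin{equation}
\epsilon_f(u)-\epsilon_b(u)=T(u_*-u),\qquad u_*=\beta(\mu_f-\mu_b).
\label{crossing}
\end{equation}
We have $u_*>0$. Otherwise $n_f<n_b$ at every positive energy, which
contradicts Eq.~(\ref{number}).

(a) Take $v=u_*$. For $u<u_*$, both brackets in Eq.~(\ref{identity}) are
nonnegative. For $u>u_*$, both are nonpositive. Hence
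${\cal C}^f\ge{\cal C}^b$.

For strictness, call $\bar\epsilon$ a point of increase if
$g(\epsilon)<g(\epsilon')$ whenever $\epsilon<\bar\epsilon<\epsilon'$. Zero is
such a point, and a nonconstant $g$ has another one on $(0,\infty)$. The
integrand is positive whenever a point of increase lies strictly between
$\epsilon_b(u)$ and $\epsilon_f(u)$. If $\mu_b=0$, zero does so for all large
$u$. If $\mu_b<0$, then $\epsilon_b$ passes through both points, and through
at least one of them at some $u\ne u_*$. That point separates the two curves
on an interval adjacent to $u$.

(b) Now $\int g\,n_b\,d\epsilon$ diverges at $\mu_b=0$, so that $\mu_b<0$ and
$N_c=0$. Let $u_b$ and $u_f$ be the zeros of $\epsilon_b$ and $\epsilon_f$. We
claim that $u_f\ge u_b$. Suppose not. For $0<m<u_f$, Eq.~(\ref{labels}) gives
\[
\epsilon_f(u_f-m)=\int_0^m\frac{T\,dt}{1-e^{-(u_f-t)}}
>\int_0^m\frac{T\,dt}{e^{u_b-t}-1}=\epsilon_b(u_b-m)>0 .
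\]
Since $g$ is nonincreasing and positive, we reach the contradiction
\[
\frac NT=\int_0^{u_f}g_f(u_f-m)\,dm\le\int_0^{u_f}g_b(u_b-m)\,dm<\frac NT .
\]
Thus $\epsilon_f(u_b)\ge0$, and Eq.~(\ref{crossing}) gives $u_*\ge u_b$.

Take $v=u_b$ in Eq.~(\ref{identity}). For $u<u_b$ we have
$\epsilon_f>\epsilon_b>0$, so $g_f\le g_b$. For $u>u_b$ we have
$g_b=0\le g_f$. The integrand is therefore nonpositive everywhere. A
nonconstant $g$ has a point of decrease $\bar\epsilon>0$, which $\epsilon_b$
reaches at some $u<u_b\le u_*$. The integrand is negative on an interval
adjacent to that $u$. $\square$

\medskip\noindent\textbf{Remark 1.} For $V=r^\gamma$ one has
$g\propto\epsilon^{s-1}$, with $s=d/\gamma+d/2$. At every temperature,
${\cal C}^f-{\cal C}^b$ therefore has the sign of $s-1$. Since $s>1$ is
Eq.~(\ref{condition}), this proves the conjecture of Ref.~\cite{source} for
the density of states used there, and shows that the condition is necessary.

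\medskip\noindent\textbf{Remark 2.} Let $V$ be any potential with essential
infimum zero and $\int e^{-\beta V}d^dr<\infty$ for all $\beta>0$. Its
semiclassical density of states is
\[
g(\epsilon)\propto\int_{V<\epsilon}[\epsilon-V(\vec r)]^{d/2-1}\,d^dr .
\]
This is nondecreasing whenever $d\ge2$, and is constant only for a flat box in
$d=2$. With that exception, \emph{fermions win in every trap in two or more
dimensions}, whatever its shape, both above and below a condensation
temperature.

\section{Discrete levels: A threshold independent of the particle number}
\label{sec-discrete}

From now on we keep the exact levels. We assume Weyl's law,
\begin{equation}
G(E)\sim cE^s\quad(E\to\infty),\qquad s>1 .
\label{weyl}
\end{equation}
It holds for the power law potentials obeying Eq.~(\ref{condition}), with $s$
as in Remark 1 \cite{Rozenblum}. To reach arbitrarily large $N$ at a given
temperature, we also need to exclude wide gaps in the spectrum. We will ask
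that, for some $\delta,\Delta>0$,
\begin{equation}
G(E+L)-G(E)\ge a\,L^s(E/L)^\delta\qquad\text{for all }E\ge L\ge\Delta .
\label{window}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Assume Eq.~(\ref{weyl}). Let the
particle number be either $N>0$ on average, or exactly $N\ge2$.}

\emph{(a) For every $K>0$ there is a $T_K$ such that ${\cal C}^f>{\cal C}^b$
whenever $T\ge T_K$ and $N\le KZ(T)$.}

\emph{(b) If Eq.~(\ref{window}) also holds, there is a $T_0$, depending only
on the trap, such that ${\cal C}^f>{\cal C}^b$ for all $T\ge T_0$ and all
$N$.}

\medskip
Since $Z\sim T^s$ up to a constant, part (a) reaches any prescribed fraction
of the Fermi temperature when $N$ is large.

\noindent\textbf{Proof.} Let $\rho=N/Z(T)$. Integration by parts and dominated
convergence give $Z\sim c\,\Gamma(s+1)T^s$, and
\begin{equation}
\frac1Z\sum_i\varphi(\beta\epsilon_i)\to
\frac1{\Gamma(s)}\int_0^\infty\varphi(x)x^{s-1}dx\qquad(T\to\infty)
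\label{limit}
\end{equation}
for smooth $\varphi$ such that $\varphi$ and $\varphi'$ decay exponentially.
We treat small, intermediate, and large $\rho$ in turn.

\emph{Small $\rho$.} This step is the expansion of Ref.~\cite{source}, carried
out with uniform remainders and in both ensembles. Let
$p_i=e^{-\beta\epsilon_i}/Z$ and $P=\sum_ip_i^2$, so that $Np_i\le\rho$ and
$NP\le\rho$. Summing Eq.~(\ref{recursion}) over $i$ yields
\begin{equation}
z=\frac{N/Z}{1\pm\sum_jp_jn_j(M)},\qquad
n_i(N)=Np_i\,\frac{1\pm n_i(M)}{1\pm\sum_jp_jn_j(M)} .
\label{selfcons}
\end{equation}
Suppose $\rho\le1/4$. Then $n_i(N')\le2\rho$ for all $i$ and all $N'\le N$. In
the canonical case this follows by induction from Eq.~(\ref{selfcons}), since
$\rho(1+2\rho)$ and $\rho/(1-2\rho)$ are at most $2\rho$. In the grand
canonical case it follows from $z\le\rho$ for bosons, and from
$z/(1+z)\le\rho$ for fermions.

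Eq.~(\ref{selfcons}) now gives $n_i(N')=N'p_i[1+O(\rho)]$. Inserting this once
more, we get
\[
n_i(N)=Np_i\,[1\pm M(p_i-P)+O(\rho^2)],
\]
where the implied constants are absolute. Define
$\theta_1=\sum_ip_i\beta\epsilon_i$ and
$\theta_2=P^{-1}\sum_ip_i^2\beta\epsilon_i$. Then
\[
\beta(U^f-U^b)=2NMP(\theta_1-\theta_2)+O(\theta_1N\rho^2).
\]
Next, $\ln z$ equals $\beta[F(N)-F(N-1)]$ in the canonical case and
$\beta\,\partial F/\partial N$ in the grand canonical case. By
Eq.~(\ref{selfcons}), $\ln(z_f/z_b)=2MP[1+O(\rho)]$. Summing or integrating
over the particle number, we find
\[
\beta(F^f-F^b)=NMP+O(N\rho^2).
\]
Consequently,
\begin{equation}
{\cal C}^f-{\cal C}^b=NMP\,[2(\theta_1-\theta_2)-1]
+O\big((1+\theta_1)N\rho^2\big).
\end{equation}
By Eq.~(\ref{limit}), $\theta_1\to s$, $\theta_2\to s/2$, and $PZ\to2^{-s}$.
As $M\ge N/2$, the first term is at least $aN\rho$ for large $T$. So there is
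a $\rho_0>0$ such that ${\cal C}^f>{\cal C}^b$ for all $\rho\le\rho_0$, once
$T$ exceeds a constant.

\emph{Intermediate $\rho$.} Suppose that (a) fails. Then there are
$T_j\to\infty$ and $N_j$, with $\rho_j\to\rho\in[\rho_0,K]$, for which
${\cal C}^f\le{\cal C}^b$. For either statistics, consider the concave
functions
\[
f_j(\tau)=\frac{F(N_j,\tau T_j)}{T_jZ(T_j)},\qquad\tau>0 .
\]
We claim that they converge pointwise to
\begin{equation}
f(\tau)=\sup_m\Big\{m\rho\pm\frac{\tau}{\Gamma(s)}\int_0^\infty
\ln\big(1\mp e^{-(x-m)/\tau}\big)x^{s-1}dx\Big\},
\label{flimit}
\end{equation}
with $m<0$ for bosons. By Lemma 2 and $\ell(N_j)/Z(T_j)\to0$, it suffices to
treat the grand canonical case.

Put $\mu=mT_j$ in Eq.~(\ref{legendre}), and let $B_j(m)$ be the expression in
braces divided by $T_jZ(T_j)$. The $B_j$ are concave. By Eq.~(\ref{limit})
they converge pointwise, hence locally uniformly, to the expression in braces
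in Eq.~(\ref{flimit}). The limit tends to $-\infty$ as $m\to-\infty$, and for
fermions also as $m\to+\infty$. For bosons,
$B_j(m)\le B_j(-\eta)+\eta\rho_j$ when $-\eta<m<0$. The suprema therefore
converge, which proves the claim.

The function $f$ is the free energy of the gas of Sec.~\ref{sec-cont} with
$g(x)=x^{s-1}/\Gamma(s)$ and particle number $\rho$. The maximizer in
Eq.~(\ref{flimit}) is unique, if we admit $m=0$ for bosons. Hence $f$ is
differentiable, and $-f'$ is the capacity of that gas. When concave functions
converge to a differentiable limit, so do their derivatives. Thus
$({\cal C}^f-{\cal C}^b)/Z(T_j)$ converges to the difference of the continuum
capacities, which is positive by Theorem 1. This contradiction proves (a).

\emph{Large $\rho$.} Let $T\ge2\max(1,\Delta)$ and $\rho\ge1$. We have
$G(E)-G(0)\le AE^s$ for all $E\ge0$, so
\[
\sum_{\epsilon_i>0}\sigma(\beta\epsilon_i)
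=\int_0^\infty[G(Tx)-G(0)]\,|\sigma'(x)|\,dx\le AZ .
\]
Also $\ell(N)\le1+Z+\ln\rho$ and $Z\ge1$. Lemma 1 then gives
\begin{equation}
{\cal C}^b\le AZ(1+\ln\rho).
\label{bupper}
\end{equation}
Now consider grand canonical fermions at temperature $T'\in\{T/2,T\}$, and put
$y=\mu/T'$. Integration by parts gives
\[
N\le\int_0^\infty G(T'x)\,e^{-|x-y|}dx\le AZ(T)\,[1+\max(y,0)]^s .
\]
For large $\rho$ it follows that $y\ge a\rho^{1/s}\ge1$. Each level in
$(\mu,\mu+T']$ contributes at least $h_f(1/(e+1))$ to the capacity. By
Eq.~(\ref{window}),
\[
{\cal C}^f_{\rm gc}(T')\ge aZ(T)\,\rho^{\delta/s}.
\]
Eq.~(\ref{concave}) and Lemma 2 transfer this to the canonical ensemble:
\[
{\cal C}^f_{\rm can}(T)\ge\frac{F_{\rm gc}(T/2)-F_{\rm gc}(T)-T\ell(N)}{T/2}
\ge{\cal C}^f_{\rm gc}(T/2)-2\ell(N).
\]
In both ensembles, therefore,
${\cal C}^f-{\cal C}^b\ge Z[a\rho^{\delta/s}-A(1+\ln\rho)]$. This is positive
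once $\rho$ exceeds a constant $K$. Part (a) with this $K$ completes the proof
of (b). $\square$

\medskip\noindent\textbf{Remark 3.} Every harmonic trap in $d\ge2$ dimensions,
isotropic or not, satisfies Eqs.~(\ref{weyl}) and (\ref{window}), with $s=d$
and $\delta=d-1$. To see this, let $\omega$ be the smallest frequency. Fixing
the quantum numbers of the other $d-1$ directions splits the spectrum into
\emph{ladders} of spacing $\omega$. At least $aE^{d-1}$ ladders start at or
below $E$. For $L\ge\omega$, each of them has at least $L/2\omega$ levels in
$(E,E+L]$.

\medskip\noindent\textbf{Remark 4.} The periodic cubic box of Ref.~\cite{PRL},
with levels $|\vec k|^2$, $\vec k\in\mathbb Z^3$, qualifies with $s=3/2$ and
$\delta=1/4$. The estimate $G(E)=\frac{4\pi}3E^{3/2}+O(E)$ gives at least
$aLE^{1/2}$ levels in the window if $A\sqrt E\le L\le E$. For
$4\le L\le A\sqrt E$, we use the theorems of Gauss and Siegel
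\cite{Grosswald}. They imply that each $n\equiv1\pmod4$ has at least
$an^{3/8}$ representations as a sum of three squares, giving $aLE^{3/8}$
levels. In both cases the count is at least $aL^{5/4}E^{1/4}$.

\section{Low temperature behavior}
\label{sec-low}

If only the average particle number is fixed, the threshold in Theorem 2
cannot be removed, for any trap. Take an integer $N$ with
$\epsilon_N>\epsilon_{N-1}$. As $T\to0$, the fermions freeze into a single
state, and ${\cal C}^f\to0$. The bosons retain the number fluctuations of the
ground level, and ${\cal C}^b\to G(0)h_b(N/G(0))>0$. We now show that in
harmonic traps this effect is confined to a narrow range, and that it
disappears when a large particle number is fixed exactly.

\subsection{Harmonic traps}

\noindent\textbf{Theorem 3.} \emph{Consider a harmonic trap in $d\ge2$
dimensions.}

\emph{(a) There is an $N_0$ such that, for exactly $N\ge N_0$ particles,
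${\cal C}^f>{\cal C}^b$ at every $T>0$.}

\emph{(b) Let the trap be isotropic with frequency $\omega$, let the average
particle number be $N$, and set}
\begin{equation}
T_*=\frac{d}{2(d-1)}\,\frac{\omega}{\ln N}.
\end{equation}
\emph{Fix $0<\eta<1$. For all sufficiently large $N$, we have
${\cal C}^f>{\cal C}^b$ at every $T\ge(1+\eta)T_*$. If moreover $N$ fermions
exactly fill a number of shells, then ${\cal C}^f<{\cal C}^b$ at every
$T\le(1-\eta)T_*$.}

\noindent\textbf{Proof.} By Theorem 2 and Remark 3, we may assume $T\le T_0$.
Let $E_0=\sum_{i<N}\epsilon_i$ be the fermionic ground state energy, for
integer $N$. It is of order $N^{1+1/d}$.

(a) Let $\omega$ be the smallest frequency. From
$(1+u)e^{-u}\le\sigma(u)\le(1+u)/(e^u-1)$ we obtain, for
$\epsilon_i\ge\omega$,
\[
\frac{\sigma(\beta\epsilon_i)}{\sigma(\beta\omega)}\le
\frac{\epsilon_i}{\omega}\,
\frac{e^{-(\epsilon_i-\omega)/T_0}}{1-e^{-\omega/T_0}} .
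\]
The right-hand side is summable, and $G(0)=1$. Lemma 1 therefore gives
${\cal C}^b\le A\,\sigma(\beta\omega)$, uniformly in $N$.

For fermions, let $N_j$ be the number of particles on the $j$th ladder of
Remark 3, and let $\Lambda$ be the number of occupied ladders. Conditioned on
the $N_j$, the ladders are independent canonical systems. A ladder with $n$
fermions, with energies measured from its bottom, has the partition function
\[
e^{-\beta\omega n(n-1)/2}\prod_{m=1}^n\big(1-e^{-m\beta\omega}\big)^{-1}.
\]
Its entropy is thus $\sum_{m=1}^n\sigma(m\beta\omega)$. Conditioning does not
increase the entropy on average, so
\begin{equation}
{\cal C}^f\ge\langle\Lambda\rangle\,\sigma(\beta\omega).
\end{equation}
It remains to show that $\langle\Lambda\rangle$ is large. Every configuration
has energy at least
$\frac\omega2\sum_jN_j(N_j-1)\ge\frac\omega2(N^2/\Lambda-N)$. By Jensen's
inequality,
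\[
\langle\Lambda\rangle\ge\frac{N^2}{N+2U^f/\omega}.
\]
Using Eq.~(\ref{concave}), $F^f\le E_0$, and $Z_N\le Z^N$, we have
\[
U^f(T)\le U^f(T_0)\le2F^f(T_0)-F^f(2T_0)
\le2E_0+2T_0N\ln Z(2T_0)\le AN^{1+1/d}.
\]
Hence $\langle\Lambda\rangle\ge aN^{1-1/d}$ for all $T\le T_0$, which proves
(a).

(b) Set $\omega=1$. The shell at energy $k$ has $\binom{k+d-1}{d-1}$ levels,
and $N^{1-1/d}=e^{1/2T_*}$. For $T\le T_0$, the excited levels hold at most $A$
bosons on average. Together with Lemma 1, this gives
\begin{equation}
h_b(N-A)\le{\cal C}^b\le\ell(N)+A .
\label{logN}
\end{equation}
For fermions, $N\le A[1+\max(\mu,0)]^d$, so $\mu\ge aN^{1/d}$ for large $N$.
The shell nearest to $\mu$ lies within $1/2$ of it and has at least
$aN^{1-1/d}$ levels. Each of them carries an entropy of at least
$\ln(1+e^{-1/2T})\ge\frac12e^{-1/2T}$. For $T\ge(1+\eta)T_*$, therefore,
\[
{\cal C}^f\ge aN^{1-1/d}e^{-1/2T}\ge aN^{(1-1/d)\eta/(1+\eta)},
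\]
which exceeds $\ell(N)+A$ for large $N$.

Now let $N$ fill the shells $0,\ldots,k$ exactly, and let $T\le(1-\eta)T_*$.
Put $T'=(1+\eta)T$. Choosing $\mu=k+\frac12$ in Eq.~(\ref{legendre}), we get
\[
F^f(T')\ge E_0-T'\sum_i\ln\big(1+e^{-|\epsilon_i-\mu|/T'}\big)
\ge E_0-AT'N^{1-1/d}e^{-1/2T'} .
\]
Since $F^f(T)\le E_0$, Eq.~(\ref{concave}) gives
${\cal C}^f(T)\le(A/\eta)N^{1-1/d}e^{-1/2T'}$. As $T'\le(1-\eta^2)T_*$, this
tends to zero when $N\to\infty$. On the other hand, ${\cal C}^b\to\infty$ by
Eq.~(\ref{logN}). $\square$

\subsection{Spectra with monotone level spacings}

When the spacings $\epsilon_{k+1}-\epsilon_k$ are monotone, Theorem 1 has an
exact counterpart with no threshold of any kind. We will use the FKG
inequality \cite{FKG}. It states that if a probability distribution on a
finite distributive lattice satisfies
$P(x\vee y)P(x\wedge y)\ge P(x)P(y)$, then any two nondecreasing functions have
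nonnegative covariance.

\medskip\noindent\textbf{Theorem 4.} \emph{For exactly $N\ge2$ particles and
every $T>0$:}

\emph{(a) if the spacings are nonincreasing, then ${\cal C}^f\ge{\cal C}^b$;}

\emph{(b) if the spacings are nondecreasing, then ${\cal C}^f\le{\cal C}^b$.}

\noindent\emph{Both inequalities are strict unless all spacings are equal.}

\noindent\textbf{Proof.} As in Ref.~\cite{Crescimanno}, we label the Fock
states of both gases by integer sequences
$0\le\lambda_1\le\cdots\le\lambda_N$. The $i$th boson occupies level
$\lambda_i$, and the $i$th fermion occupies level $\lambda_i+i-1$. The
energies are
\[
H^b(\lambda)=\sum_i\epsilon_{\lambda_i},\qquad
H^f(\lambda)=\sum_i\epsilon_{\lambda_i+i-1}.
\]
The sequences form a distributive lattice under componentwise maximum and
minimum. Both energies are nondecreasing, and are sums of functions of single
components. So both Gibbs distributions, $P^b$ and $P^f$, satisfy the FKG
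condition with equality.

In case (a), $W=H^b-H^f$ is nondecreasing, and $P^f\propto e^{\beta W}P^b$.
Apply the FKG inequality for $P^b$ to the functions $H^f$ and $e^{\beta W}$,
on the sublattice $\lambda_N\le R$, and let $R\to\infty$. This gives
$\langle H^f\rangle_b\le\langle H^f\rangle_f<\infty$. Since $P^f$ is the Gibbs
distribution of $H^f$,
\begin{equation}
{\cal C}^f-{\cal C}^b=\sum_\lambda P^b\ln\frac{P^b}{P^f}
+\beta\big(\langle H^f\rangle_f-\langle H^f\rangle_b\big).
\end{equation}
Both terms are nonnegative. The first vanishes only if $W$ is constant.
Varying $\lambda_N$ alone then shows that $\epsilon_{k+N-1}-\epsilon_k$ is
independent of $k$. For monotone spacings, this forces all of them to be
equal.

In case (b), $-W$ is nondecreasing, and the same argument applies with $b$ and
$f$ interchanged. $\square$

\medskip\noindent\textbf{Remark 5.} Case (a) includes a linear potential above
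a hard floor in one dimension. Its levels are given by the zeros of the Airy
function, whose spacings decrease by Sturm's comparison theorem. Case (b)
includes the one-dimensional box with hard walls. The borderline case is the
equality of Refs.~\cite{Schmidt,Crescimanno}.

\section{Comparison at a given energy}
\label{sec-energy}

A sender may prefer to specify an energy rather than a temperature. If the
average \emph{total} energies and average particle numbers are equal, bosons
always win. They can copy the fermionic occupation numbers, and
$h_b(n)>h_f(n)$ for $0<n\le1$. However, the ground state energy $E_0$ of the
fermions is present for every message. The energy that the sender spends on
encoding is the excess over the ground state. For this comparison, the results
valid at all temperatures give the answer.

\medskip\noindent\textbf{Corollary.} \emph{In the strict cases of Theorems
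1(a), 3(a), and 4(a), fermions have a strictly higher capacity than bosons at
every common excitation energy $E>0$.}

\noindent\textbf{Proof.} The capacity at average energy $U$ is
$\min_{T>0}[U-F(T)]/T$. For every $T>0$,
\[
F^f(T)-F^b(T)=E_0-\int_0^T({\cal C}^f-{\cal C}^b)\,dT'<E_0 .
\]
Hence $[E_0+E-F^f(T)]/T>[E-F^b(T)]/T$. Choose the $T$ that minimizes the
left-hand side. The left-hand side is then the fermionic capacity, and the
right-hand side is at least the bosonic one. $\square$

\section{Conclusions}
\label{sec-concl}

We have compared noiseless bosonic and fermionic channels over the whole range
of temperatures. For a monotone density of states, the direction of its
monotonicity decides which channel is better. This proves the conjecture of
Ref.~\cite{source} in the semiclassical setting, shows that its condition is
sharp, and extends it from power laws to arbitrary traps in two or more
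dimensions.

With exact levels, the ordering in harmonic traps and in the periodic cubic
box holds for all particle numbers above a fixed temperature. In harmonic
traps it holds at all temperatures for a large fixed particle number. For a
fixed average number, it fails at closed shells of an isotropic trap below the
asymptotically sharp temperature $T_*$.

The thresholds $T_0$ and $N_0$ come from a compactness argument, and we have
not estimated them. In particular, we leave open whether Theorem 3(a) holds
for every $N\ge2$, as Theorem 4 does. Interactions and noise are also outside
the present analysis.

\end{document}
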